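\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\title[Two quadrics and weak approximation]{Intersections of two quadrics over $\mathbb C(t)$ and weak approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\ra}{\rightarrow}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{J}}
\newcommand{\ord}{\operatorname{ord}}
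\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hassett and Tschinkel that a smooth complete intersection of two quadrics in $\bP^5$ over $\bC(t)$ need not be stably rational. The examples are explicit, and the argument uses Abel's theorem on a plane cubic in place of a degeneration.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

A smooth complete intersection of two quadrics $X\subset\bP^5$ over a field $k$ is rational precisely when it contains a line defined over $k$; see \cite{HT} for $k=\bR$ and \cite{BW} in general. No such criterion is available for stable rationality. Over $k=\bC(t)$, where $X$ always has rational points, Tschinkel and Zhang recently found examples that are stably rational without being rational \cite[\S 5]{TZ}.

In the opposite direction, Hassett and Tschinkel proved that some smooth $X$ over $\bC(t)$ are not stably rational \cite[Th.~29]{HT}. They spread $X$ out to a quadric surface bundle over $\bP^1\times\bP^1$, degenerate this fourfold to one with an unramified Brauer class, control its singularities as in \cite{HPT}, and apply the specialization method of \cite{Voisin}, \cite{CTP}. Colliot-Th\'el\`ene's appendix to \cite{HT} treats fields such as $\bC(t_1,t_2)$ by degenerating to a nodal threefold, a technique developed further in \cite{CTPS}. That route also requires a singular model, a Brauer class, and a specialization theorem for zero-cycles.

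Here we reprove the theorem of Hassett and Tschinkel by working directly on a smooth threefold. Let $\zeta$ be a primitive fifth root of unity and $\theta=\zeta+\zeta^{-1}$. We show in Theorem~\ref{theo:main} that
\begin{equation}
\label{eqn:example}
\begin{aligned}
zw&=u^2+t(y_1^2+y_2^2),\\
zu&=v^2-\theta u^2+\theta uw+w^2+t(\zeta y_1^2+\zeta^{-1}y_2^2)
\end{aligned}
\end{equation}
is not stably rational, or even retract rational, over $\bC(t)$.

The idea is as follows. The threefold contains a constant elliptic curve $E=\{y_1=y_2=0\}$. Stable rationality would imply weak approximation over $K(t)$, for $K=\bC(E)$. This would give a rational curve running from the generic point of $E$, at $t=0$, to a constant point, at $t=\infty$. A parity count and Abel's theorem then split the norm map $\Jac(D)\ra E$ of a certain double cover $D\ra E$, and this map has no splitting. Apart from the implicit function theorem, only standard facts about curves and their Jacobians are used.

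Several ingredients have precedents. Quadratic twists of this kind appear, over Laurent series fields, as nonrational examples in \cite[Th.~4.14]{BW}. Reciprocity obstructions to weak approximation over function fields of curves were studied in \cite{CTG}. Passing from curves on a conic bundle to divisors on the double cover of its discriminant underlies the theory of Prym varieties \cite{Mumford}, \cite{Beauville}; see \cite{FJSVV} for nonclosed fields.

Section~\ref{sect:background} introduces the threefolds and the associated curves, and Section~\ref{sect:irr} contains the proof. Section~\ref{sect:general}, which is not needed for the theorem, extends the conclusion to very general $X$.

We fix an algebraically closed field $\kappa$ with $\operatorname{char}\kappa\neq 2$ and put $k=\kappa(t)$.

\section{Geometric background}
\label{sect:background}

Choose polynomials
$$
f(u)=u^3+\alpha u^2+\beta u+\gamma,\qquad g(u)=(u-a)(u-b)
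$$
over $\kappa$ such that $fg$ has five distinct roots.

\subsection{The threefold}
Let $X=\{Q_0=Q_1=0\}\subset\bP^5_k$, where
\begin{align*}
Q_0&=u^2-zw+t(y_1^2+y_2^2),\\
Q_1&=v^2-zu-\alpha u^2-\beta uw-\gamma w^2+t(ay_1^2+by_2^2).
\end{align*}
With $u'=u-\lambda w$ and $z'=z+(\lambda+\alpha)(u+\lambda w)+\beta w$, we have
$$
Q_1-\lambda Q_0=v^2-u'z'-f(\lambda)w^2+t(a-\lambda)y_1^2+t(b-\lambda)y_2^2 .
$$
The determinant is $\frac14t^2f(\lambda)g(\lambda)$. Thus the pencil has six distinct singular members, including $\lambda=\infty$, and $X$ is a smooth complete intersection \cite[Prop.~2.1]{Reid}.

Setting $w=1$ and eliminating $z$, we obtain a dense open subset $X^\circ\subset X$, given in $\bA^4$ by
\begin{equation}
\label{eqn:affine}
v^2-f(u)=t\left((u-a)y_1^2+(u-b)y_2^2\right).
\end{equation}

\subsection{Three curves}
Let $E$, $C$, and $D$ be the smooth projective curves over $\kappa$ with function fields
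$$
\kappa(u,\sqrt f),\qquad \kappa(u,\sqrt{fg}),\qquad \kappa(u,\sqrt f,\sqrt g),
$$
respectively. There are double covers
$$
\pi:D\ra E,\qquad \rho:D\ra C.
$$
We regard $E$ as the plane cubic $v^2=f(u)$, with origin $O$ at infinity, and identify it with its Jacobian via $P\mapsto P-O$. The curve $C$ has genus two.

\begin{prop}
\label{prop:nosection}
If $\Hom(E,\Jac(C))=0$ then no morphism $s:E\ra\Jac(D)$ satisfies $\pi_*\circ s=\mathrm{id}_E$.
\end{prop}

\begin{proof}
Let $\sigma$ and $\tau$ be the covering involutions of $\pi$ and $\rho$. The quotient of $D$ by $\sigma\tau$ has function field $\kappa(u,\sqrt g)$, so is rational. Hence $1+\sigma\tau=0$ on $\Jac(D)$, that is, $\sigma+\tau=0$, and
$$
\pi^*\pi_*+\rho^*\rho_*=(1+\sigma)+(1+\tau)=2.
$$
Suppose $s$ exists. Replacing it by $s-s(O)$, we may assume it is a homomorphism. Then $\rho_*s=0$ by hypothesis, whence $\pi^*=2s$.

Thus $\pi^*$ kills the two-torsion point $T=(e,0)$, where $e$ is a root of $f$. Since $u-e$ has divisor $2(T-O)$, it becomes a square in $\kappa(D)$. So one of $u-e$, $(u-e)f$, $(u-e)g$, $(u-e)fg$ is a square in $\kappa(u)$. But each of these has a simple root.
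\end{proof}

\begin{exam}
\label{exam:quintic}
Take $\kappa=\bC$, $a=\zeta$, $b=\zeta^{-1}$, and $f=u^3+\theta u^2-\theta u-1$. Then $fg=u^5-1$, and $X$ is the threefold \eqref{eqn:example}. We check that
$$
H:=\Hom(E,\Jac(C))\otimes\bQ
$$
vanishes. The automorphism $u\mapsto\zeta u$ of $C:v^2=u^5-1$ has rational quotient, so it induces an action of $\bQ(\zeta)$ on $H$. This commutes with the action of $L=\End(E)\otimes\bQ$, which is $\bQ$ or an imaginary quadratic field. The only quadratic subfield of $\bQ(\zeta)$ is real, so $\bQ(\zeta)\otimes L$ is a field of degree four over $L$, and $4$ divides $\dim_LH$. On the other hand, $\dim_LH$ is the multiplicity of $E$ as an isogeny factor of the surface $\Jac(C)$, which is at most two. Hence $H=0$.
\end{exam}

\section{Irrationality via weak approximation}
\label{sect:irr}

A variety $Y$ is \emph{retract rational} if the identity of some dense open $U\subset Y$ factors through an open subset of an affine space. Stably rational varieties have this property.

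\begin{theo}
\label{theo:main}
If $\Hom(E,\Jac(C))=0$ then $X$ is not retract rational over $\kappa(t)$. In particular, \eqref{eqn:example} defines a smooth complete intersection of two quadrics in $\bP^5$ over $\bC(t)$ that is not stably rational over $\bC(t)$.
\end{theo}

We compare two statements about points of $X^\circ$ over $K(t)$, where $K$ is an arbitrary extension of $\kappa$.

\subsection{Approximation}
The first is well known. Write $F_0=K((t))$ and $F_\infty=K((1/t))$.

\begin{lemm}
\label{lemm:WA}
Let $Y$ be a smooth, geometrically integral, retract rational variety over $K(t)$. Then $Y(K(t))$ is dense in $Y(F_0)\times Y(F_\infty)$.
\end{lemm}

\begin{proof}
Choose a dense open $U\subset Y$, an open $V\subset\bA^N$, and a morphism $r:V\ra U$ admitting a section. Let $\Omega_i\subset Y(F_i)$ be nonempty open sets, for $i=0,\infty$. By the implicit function theorem, $\Omega_i$ is Zariski dense in $Y$, so it meets $U$. Hence $r^{-1}(\Omega_i)$ is a nonempty open subset of $F_i^N$. Since $K(t)$ is dense in $F_0\times F_\infty$, some point of $V(K(t))$ lies in both these sets. Its image under $r$ lies in $\Omega_0$ and in $\Omega_\infty$.
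\end{proof}

\subsection{Reciprocity}
The second constrains the values of a point at $t=0$ and $t=\infty$.

\begin{prop}
\label{prop:reciprocity}
Let $(u,v,y_1,y_2)\in X^\circ(K(t))$. Assume that $u$ and $v$ are regular at $0$ and $\infty$, and that
\begin{itemize}
\item $P:=(u(0),v(0))$ lies in $E(K)$;
\item $(u(\infty),v(\infty))$ lies in $E(\kappa)$.
\end{itemize}
Then the class of $P-O$ belongs to $\pi_*\Pic^0(D_K)$.
\end{prop}

\begin{proof}
For an extension $K'/K$, say that a point of $E(K')$ \emph{lifts} if it is the image of a point of $D(K')$. All points of $E(\kappa)$ lift, including $O$ and the zeros of $g$. Elsewhere $D$ is obtained by extracting $\sqrt g$. So a point that does not lift is an affine point at which the value of $g$ is a nonsquare in $K'$.

If $P$ lifts, the assertion is clear. Assume it does not; in particular, $P\notin E(\kappa)$. Then
$$
\phi=[u,v,1]:\bP^1_K\ra\bP^2_K
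$$
is nonconstant, so its image is not contained in the elliptic curve $E$. Write
$$
\phi^*E=\sum_p m_p\,p,\qquad Z=\sum_p m_p\,\phi_*p\ \in\Div(E_K),
$$
where $p$ runs over the closed points of $\bP^1_K$ that map to $E$. Each of them gives a point $\phi(p)\in E(K(p))$.

Suppose $\phi(p)$ does not lift. Then $p\neq\infty$, the functions $u$ and $v$ are regular at $p$, and \eqref{eqn:affine} gives
$$
m_p=\ord_p(t)+\ord_p\left((u-a)y_1^2+(u-b)y_2^2\right).
$$
As $-1$ is a square in $K(p)$ and $(u(p)-a)(u(p)-b)$ is not, the binary form on the right is anisotropic modulo $p$. Its nonzero values therefore have even order at $p$, as one sees by scaling $(y_1,y_2)$ to a primitive vector. Thus $m_0$ is odd, and $m_p$ is even for every other $p$ such that $\phi(p)$ does not lift.

The subgroup $\pi_*\Div(D_K)$ contains $\phi_*p$ whenever $\phi(p)$ lifts. It also contains $2\Div(E_K)$, since $\pi_*\pi^*=2$. Hence
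$$
Z\equiv P \pmod{\pi_*\Div(D_K)}.
$$

Now apply Abel's theorem. By the projection formula \cite[Prop.~2.3(c)]{Fulton}, $Z$ is the intersection of $E$ with the plane curve $\phi_*[\bP^1]$. If this curve has degree $d$, it is linearly equivalent to $d$ times the line at infinity, so $Z\sim 3d\,O$. Since $O$ lifts, $P-O$ is linearly equivalent to $\pi_*\Delta$ for some divisor $\Delta$ on $D_K$, necessarily of degree zero.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
Suppose $X$ is retract rational over $\kappa(t)$. Let $K=\kappa(E)$, let $P=(\xi,\eta)\in E(K)$ be the generic point, and let $e$ be a root of $f$. By \eqref{eqn:affine},
$$
(\xi,\eta,0,0)\in X^\circ(F_0),\qquad (e,0,0,0)\in X^\circ(F_\infty).
$$
Lemma~\ref{lemm:WA}, applied to $X^\circ_{K(t)}$, provides a point of $X^\circ(K(t))$ with
$$
(u(0),v(0))=P,\qquad (u(\infty),v(\infty))=(e,0).
$$
By Proposition~\ref{prop:reciprocity}, $P\in E(K)$ is the image under $\pi_*$ of a point of $\Jac(D)(K)$. Such a point is a rational map $s:E\dashrightarrow\Jac(D)$, and it is a morphism because $E$ is a smooth curve. Since $P$ corresponds to the identity of $E$, we have $\pi_*\circ s=\mathrm{id}_E$. This contradicts Proposition~\ref{prop:nosection}.

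The last assertion follows from Example~\ref{exam:quintic}. \qed

\begin{rema}
The hypothesis holds whenever $\Jac(C)$ is simple, and every genus two curve over $\kappa$ can be written as $v^2=f(u)g(u)$. Simple abelian surfaces exist over every $\kappa$ \cite[Th.~1]{HZ}. Each is isogenous to a principally polarized one, which is then a Jacobian. So there are examples over $\kappa(t)$ for every $\kappa$, including $\overline{\bF}_p$ with $p$ odd.
\end{rema}

\begin{rema}
The argument of \cite{HT} shows in addition that the fourfold swept out by their $X$ is not stably rational over $\bC$. We do not recover this. Indeed, \eqref{eqn:affine} is linear in $t$, so our fourfolds are rational over $\kappa$, and the obstruction is visible only over $\kappa(t)$.
\end{rema}

\section{Very general intersections}
\label{sect:general}

One example suffices to settle the very general case, by a standard argument. We use the following result \cite[Th.~1]{KT}: if two smooth proper families over a smooth connected curve, over a field of characteristic zero, have birational generic fibers, then their fibers at each closed point are birational over its residue field.

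\begin{coro}
Let $\cA$ be a finite-dimensional affine-linear space of pairs of quadratic forms in six variables over $\bC[t]$. Assume that $\cA$ is defined over $\overline{\bQ}$ and contains the pair \eqref{eqn:example}. Then a very general member of $\cA$ defines a smooth threefold that is not stably rational over $\bC(t)$.
\end{coro}

\begin{proof}
Choose affine coordinates on $\cA$, defined over $\overline{\bQ}$, with origin at \eqref{eqn:example}. Let $X_c$ be a member whose coordinates $c=(c_1,\ldots,c_N)$ are algebraically independent over $\overline{\bQ}$. It is smooth, because $X_0$ is.

Let $\Omega$ be an algebraic closure of $\bC(\lambda)$. The elements $\lambda c_i$ are also algebraically independent over $\overline{\bQ}$, so there is a $\overline{\bQ}$-isomorphism $\bC\simeq\Omega$ taking $c$ to $\lambda c$. If $X_c$ is stably rational over $\bC(t)$, then $X_{\lambda c}\times\bP^n$ is rational over $\Omega(t)$ for some $n$. It is then rational over $\bC(B)(t)$, for some smooth curve $B$ finite over the $\lambda$-line. Apply the result above to the families $X_{\lambda c}\times\bP^n$ and $\bP^{n+3}$, near a point of $B_{\bC(t)}$ over $\lambda=0$. We find that $X_0$ is stably rational over $\bC(t)$, contradicting Theorem~\ref{theo:main}.
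\end{proof}

This applies to the space of all pairs whose coefficients have degree at most $d$ in $t$, for any $d\ge1$. It also applies to the families of \cite[\S 10.1]{HT} with $d\ge 1$, which contain \eqref{eqn:example} in the coordinates
$$
(x_0,\ldots,x_5)=(-z/2,\,v,\,y_1,\,y_2,\,w,\,u).
$$

\begin{thebibliography}{FJSVV}

\bibitem[Bea77]{Beauville}
A.~Beauville, Vari\'et\'es de Prym et jacobiennes interm\'ediaires, \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} 10 (1977), 309--391.

\bibitem[BW23]{BW}
O.~Benoist and O.~Wittenberg, Intermediate Jacobians and rationality over arbitrary fields, \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} 56 (2023), 1029--1084.

\bibitem[CTG04]{CTG}
J.-L.~Colliot-Th\'el\`ene and P.~Gille, Remarques sur l'approximation faible sur un corps de fonctions d'une variable, in \emph{Arithmetic of higher-dimensional algebraic varieties}, Progr. Math. 226, Birkh\"auser, 2004, 121--134.

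\bibitem[CTP16]{CTP}
J.-L.~Colliot-Th\'el\`ene and A.~Pirutka, Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable, \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} 49 (2016), 371--397.

\bibitem[CTPS26]{CTPS}
J.-L.~Colliot-Th\'el\`ene, A.~Pirutka, and F.~Scavia, Vari\'et\'es r\'eelles semi-alg\'ebriquement connexes non stablement rationnelles, \emph{J. \'Ec. polytech. Math.} 13 (2026), 1061--1098.

\bibitem[FJSVV]{FJSVV}
S.~Frei, L.~Ji, S.~Sankar, B.~Viray, and I.~Vogt, Curve classes on conic bundle threefolds and applications to rationality, arXiv:2207.07093.

\bibitem[Ful98]{Fulton}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HPT18]{HPT}
B.~Hassett, A.~Pirutka, and Yu.~Tschinkel, Stable rationality of quadric surface bundles over surfaces, \emph{Acta Math.} 220 (2018), 341--365.

\bibitem[HT19]{HT}
B.~Hassett and Yu.~Tschinkel, Rationality of complete intersections of two quadrics, with an appendix by J.-L.~Colliot-Th\'el\`ene, arXiv:1903.08979. Published as: Rationality of complete intersections of two quadrics over nonclosed fields, \emph{Enseign. Math.} 67 (2021), 1--44. Numbering refers to the version of April 19, 2019.

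\bibitem[HZ02]{HZ}
E.~W.~Howe and H.~J.~Zhu, On the existence of absolutely simple abelian varieties of a given dimension over an arbitrary field, \emph{J. Number Theory} 92 (2002), 139--163.

\bibitem[KT19]{KT}
M.~Kontsevich and Yu.~Tschinkel, Specialization of birational types, \emph{Invent. Math.} 217 (2019), 415--432.

\bibitem[Mum74]{Mumford}
D.~Mumford, Prym varieties I, in \emph{Contributions to analysis}, Academic Press, 1974, 325--350.

\bibitem[Rei72]{Reid}
M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

\bibitem[TZ26]{TZ}
Yu.~Tschinkel and Zh.~Zhang, Universal torsors over quartic del Pezzo surfaces and stable rationality, arXiv:2608.20029.

\bibitem[Voi15]{Voisin}
C.~Voisin, Unirational threefolds with no universal codimension 2 cycle, \emph{Invent. Math.} 201 (2015), 207--237.

\end{thebibliography}

\end{document}
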